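\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{rado}{Rado's criterion}
\newtheorem*{hj}{Hales--Jewett}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\| #1 \|}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

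\begin{document}

\title[Rado's criterion by direct transference]
{Rado's criterion for perfect powers by direct transference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B30, 05D10, 11D72, 11L15}
\keywords{Partition regularity, diagonal equations, transference,
Hales--Jewett theorem, smooth numbers}


\begin{abstract}
Chow, Lindqvist and Prendiville proved that a diagonal equation of degree $k$
in $s$ variables is partition regular exactly when some of its coefficients sum
to zero, provided that $s \ge 5$ for squares, $s \ge 8$ for cubes, and
$s \ge (1+o(1))k\log k$ in general. We give a short proof, with the same
numbers of variables. The variables are placed in different congruence classes,
drawn from a finite family built with the Hales--Jewett theorem, and the
equation is then linearised in all of its variables at once. No density theorem
or regularity lemma is used. The argument also shows that every $r$-colouring
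of $\{1,\dots,N\}$ has $\gg_r N^{s-k}$ monochromatic solutions when $N$ is large.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

However the positive integers are split into finitely many colour classes, one
of the classes contains a solution to $x+y=z$. This is Schur's theorem
\cite{Schur}. Erd\H{o}s and Graham asked whether the conclusion survives when
each variable is squared. This is known for two colours \cite{HKM, Leng}, and
appears to be open in general. With two further variables, the problem was
solved by Chow, Lindqvist and Prendiville \cite{CLP}.

\begin{theorem}[Five squares \cite{CLP}]\label{five squares}
If $\N$ is finitely coloured, then some colour class contains
$x_1, \dots, x_5$ with
\begin{equation}\label{pythag}
x_1^2+x_2^2+x_3^2+x_4^2 = x_5^2.
\end{equation}
\end{theorem}

They obtained this as one case of a classification of diagonal equations.

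\begin{definition}[Partition regularity]
An equation is \emph{partition regular} if every finite colouring of $\N$ admits
a solution lying in a single colour class. It is \emph{non-trivially} so if the
solution can always be chosen to have distinct coordinates.
\end{definition}

We say that non-zero integers $c_1, \dots, c_s$ satisfy \emph{Rado's condition}
if $\sum_{i \in I} c_i = 0$ for some non-empty $I \subset [s]$. The name comes
from the linear case \cite{Rado}.

\begin{rado}
The equation $c_1x_1 + \dots + c_sx_s = 0$ is partition regular precisely when
its coefficients satisfy Rado's condition.
\end{rado}

\begin{theorem}[Rado's criterion for $k$th powers \cite{CLP}]\label{main}
For each $k \ge 2$ there is a number $s_0(k)$ with the following property. If
$s \ge s_0(k)$ and $c_1, \dots, c_s \in \Z \setminus \{0\}$, then partition
regularity and non-trivial partition regularity of
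\begin{equation}\label{eqn}
c_1x_1^k + \dots + c_sx_s^k = 0
\end{equation}
are both equivalent to Rado's condition. The values $s_0(2) = 5$, $s_0(3) = 8$
and
\begin{equation}\label{s0}
s_0(k) = k\bigl(\log k + \log\log k + 2 + O(\log\log k/\log k)\bigr)
\end{equation}
are permissible.
\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{main}. The
number of variables enters through one hypothesis, a mean value estimate of the
kind used in Waring's problem.

\begin{definition}[Admissible triple]\label{admissible}
Let $S(N;R)$ be the set of $x \in [N]$ with no prime factor exceeding $R$. A
triple $(\eta, u, \Delta) \in (0,1] \times \N \times [0,\infty)$ is
\emph{admissible} for $k$ if
\begin{equation}\label{moment}
x_1^k + \dots + x_u^k = y_1^k + \dots + y_u^k
\end{equation}
has $O(N^{2u-k+\Delta})$ solutions with all variables in $S(N;N^\eta)$.
\end{definition}

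\begin{theorem}[Supersaturation in $k$th powers]\label{supersat}
Let $k \ge 2$, let $(\eta,u,\Delta)$ be admissible for $k$, and let
\[
s > 2u + 2^k \Delta.
\]
Suppose that $c_1, \dots, c_s \in \Z\setminus\{0\}$ satisfy Rado's condition.
Then for each $r \in \N$ there is $c_0 > 0$ such that, for all large $N$, every
$r$-colouring of $[N]$ has at least $c_0N^{s-k}$ monochromatic solutions to
\eqref{eqn} with distinct coordinates.
\end{theorem}

Theorem \ref{main} follows on inserting published mean value estimates. A lower
bound of this order was posed as a problem in \cite[\S3.1]{CLP}. It has since
been proved for squares by Prendiville \cite{Pre}, and in $(1+o(1))k^2$
variables by Chapman and Chow \cite{CC}. As far as we know, it is new in
$(1+o(1))k\log k$ variables.

\subsection{Non-triviality}
In the solutions that we construct, the numbers $x_1^k, \dots, x_s^k$ occupy $s$
different residue classes to a fixed modulus. The coordinates are therefore
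distinct, and there is no need to count degenerate solutions.

\subsection{Previous work}
The proof in \cite{CLP} applies Green's transference principle \cite{Green}, as
adapted to squares by Browning and Prendiville \cite{BP}, to the variables
indexed by $I$. The other variables remain non-linear, and are confined to a
multiplicatively syndetic set. This leaves a density problem for an equation with
linear and non-linear terms, which is solved using the multidimensional
polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{BL}. On the
analytic side, the majorant is supported on smooth numbers in a progression, so
the minor arc and pruning estimates of Vaughan and Wooley have to be reworked
with a linear twist.

Later treatments retain the partial linearisation, and with it a non-linear
density problem. This applies to Chapman's extension to systems \cite{Chapman},
and to \cite{Pre} and \cite{CC}; the last of these solves its density problem
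with an arithmetic regularity lemma. Chow, Prendiville and Vazquez \cite{CPV}
have recently proposed arithmetic regularity as a replacement for transference,
in a density setting where the coefficients sum to zero.

Here every variable is linearised. The density problem disappears, and so do
syndetic sets, the Bergelson--Leibman theorem and regularity lemmas. Our majorant
ignores smoothness, so the only quantitative pointwise estimates that we need
concern classical Weyl sums. One argument covers all $k \ge 2$, and no result of
\cite{CLP} or its successors is assumed.

Most of the ingredients are borrowed. Transferring all colour classes at once is
the method of Li and Pan \cite{LP12} for primes minus one, and of
\cite[Part 3]{CLP} for squares minus one. The latter is the closest model for
\S\ref{transference section}. Putting different variables in different
congruence classes is familiar from density versions of the Goldbach and Waring
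problems \cite{LP10, Shao, Sal}. Lemma \ref{ramsey} is a variant of Deuber's
theorem on $(m,p,c)$-sets \cite{Deuber}, proved by the standard Hales--Jewett
induction (see \cite{Gunderson}), and counting by averaging over such
configurations goes back to Frankl, Graham and R\"odl \cite{FGR}. Appendix
\ref{smooth appendix} follows Daboussi and K\'atai \cite{Katai}, and Appendix
\ref{restriction appendix} follows Bourgain \cite{Bourgain}. From \cite{CLP} we
take the idea of colouring smooth numbers, which is credited there to Shao, and
the idea of pairing Wooley's sixth moment with a non-smooth majorant, which is an
intermediate step there for cubes.

The new point is that a Deuber-type configuration, of size independent of the
modulus, fits inside the congruence classes in which $k$th powers are well
distributed. This removes the obstacle to direct transference described in
\cite[\S1.2]{CLP}.

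\subsection{Notation}
We write $[Y] = \{1, \dots, \lfloor Y \rfloor\}$ and $e(x) = e^{2\pi i x}$. The
distance from $x \in \R$ to the nearest integer is $\norm{x}$, and $\E$ denotes an
average. The letter $\ell$ always denotes a prime, and $\Z_\ell$ is the ring of
$\ell$-adic integers.

For a prime $X$ we identify $\F_X$ with $\{0, \dots, X-1\}$, and put
$\Theta = X^{-1}\Z/\Z$. For $f : \F_X \to \C$ and $\theta \in \Theta$, let
\[
\hat f(\theta) = \E_{n \in \F_X} f(n)e(\theta n), \qquad
\norm{\hat f}_p = \Bigl(\sum_{\theta \in \Theta} |\hat f(\theta)|^p\Bigr)^{1/p}.
\]

Implied constants may depend on the data in Theorem \ref{supersat}, on the
exponent $p$ chosen below, and on a small positive number $\eps$. \emph{They do
not depend on the parameter $w$ unless a subscript says so.} The symbol $o(\cdot)$
refers to the limit $N \to \infty$ with $w$ fixed, and is uniform in the
frequency and the colouring.

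\section{Methods}\label{methods}

We sketch the argument for equation \eqref{pythag}. The $W$-trick writes
$x^2 = b + Wn$, where $W$ is divisible by all primes up to a large number $w$.
For suitable $b$, the resulting set of $n$ is equidistributed to small moduli,
and transference replaces each of its colour classes by a dense model. If one
value of $b$ is used for all five variables, then \eqref{pythag} forces
$3b \equiv 0 \pmod W$. The squares in such a class are no better distributed than
the squares themselves.

Suppose instead that we use five classes with $b_1+b_2+b_3+b_4 = b_5$. Then
\eqref{pythag} becomes $n_1+n_2+n_3+n_4 = n_5$. A colouring might give different
colours to these five classes, so we prepare a larger family from which to choose
them. Put $M = w!$ and $W = M^{2(m+1)}$, and let
\[
b_{ij} = M^{2i} - M^{2j} = M^{2i}\bigl(1 - M^{2(j-i)}\bigr)
\qquad (1 \le i < j \le m).
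\]
By Hensel's lemma, $b_{ij} + W\Z_\ell$ consists of non-zero squares for every
$\ell \le w$, and this is what makes $b_{ij}$ suitable. If $m$ is large in terms
of $r$, then Ramsey's theorem provides, for any $r$-colouring of the pairs $ij$,
indices $i_1 < \dots < i_5$ whose pairs share a colour. For these indices
\[
b_{i_1i_2} + b_{i_2i_3} + b_{i_3i_4} + b_{i_4i_5} = b_{i_1i_5}.
\]

Now choose $t_1 > \dots > t_m$ at random, and give the pair $ij$ a colour whose
dense model in the class $b_{ij}$ is large at $n = t_i - t_j$. These values of
$n$ telescope just as the $b_{ij}$ do. Averaging over $t$ therefore gives a lower
bound for the number of solutions weighted by the dense models of one colour.
Since $m$ does not depend on $w$, neither does this bound, and we are free to take
$w$ as large as transference requires.

In \S\ref{ramsey section} we find a substitute for the forms $t_i - t_j$ which
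serves for any equation satisfying Rado's condition. Transference and averaging
are carried out in \S\ref{transference section}, the congruence classes are
chosen in \S\ref{W section}, and the proof is assembled in
\S\ref{deduction section}. Appendix \ref{quoted appendix} states the analytic
results that we quote, and the other appendices prove the estimates used in
\S\ref{W section}.

\section{Open problems}

\subsection{Fewer variables}
The triple $(1,k,\eps)$ is conjectured to be admissible for every $\eps > 0$,
and Theorem \ref{supersat} would then give $s_0(k) = 2k+1$. A recent preprint of
Davidson \cite{Davidson} announces thresholds linear in $k$ for diagonal
equations whose variables lie in a specially constructed set. We have not
determined whether that set can replace the smooth numbers here.

\subsection{Dependence on the number of colours}
Lemma \ref{ramsey} applies the Hales--Jewett theorem $r$ times, so the set that
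it produces is enormous. For \eqref{pythag} the construction in \S\ref{methods}
is far smaller. Is there a comparably efficient construction for every equation
satisfying Rado's condition?

\section{Induction on colours: a Ramsey family of vectors}\label{ramsey section}

From now on we fix $c_1, \dots, c_s \in \Z\setminus\{0\}$ and $I \subset [s]$ with
$\sum_{i \in I} c_i = 0$. We label the variables so that $1 \in I$.

\begin{definition}[Monic vectors and generic solutions]
A vector in $\Q^m$ is \emph{monic} if it is non-zero and its first non-zero
coordinate is $1$. A tuple $(v_1, \dots, v_s)$ of vectors is a \emph{generic
solution} if $c_1v_1 + \dots + c_sv_s = 0$ and $v_2, \dots, v_s$ are linearly
independent.
\end{definition}

Every linear relation satisfied by a generic solution is a multiple of the given
one. In particular, the $v_i$ are distinct when $s \ge 3$. We use the following
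theorem \cite{HJ}.

\begin{hj}
For any finite alphabet $\Sigma$ and $r \in \N$ there is $n \in \N$ such that
every $r$-colouring of $\Sigma^n$ has a monochromatic line. Here a line is
specified by a non-empty set of free positions and a fixed letter in each other
position. It consists of the words obtained by writing one and the same letter in
all of the free positions.
\end{hj}

\begin{lemma}[Ramsey family]\label{ramsey}
For each $r \ge 0$ there exist $m \in \N$ and a finite non-empty set
$\cV \subset \Q^m$ of monic vectors such that every $r$-colouring of $\cV$ has a
monochromatic generic solution.
\end{lemma}

\begin{proof}
The case $r = 0$ is vacuous, so suppose that $\cU \subset \Q^d$ works for $r-1$
colours. Let $\cU_2, \dots, \cU_s$ be the copies of $\cU$ in the $s-1$ factors of
$E = (\Q^d)^{s-1}$, and put
\[
\cU_1 = \{-(c_2y_2 + \dots + c_sy_s)/c_1 : y_i \in \cU_i\}, \qquad
\Sigma = \cU_1 \cup \dots \cup \cU_s.
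\]
Take $n$ from the Hales--Jewett theorem, and let $\cV$ be the set of monic
vectors in
\[
\{0,1\} \times (\Sigma \cup \{0\})^n \subset \Q \times E^n.
\]

Given an $r$-colouring of $\cV$, the subset $\{1\} \times \Sigma^n$ contains a
monochromatic line, say a red one. Write it as $\{a + \phi(y) : y \in \Sigma\}$,
where $a$ has first coordinate $1$, and $\phi : E \to \{0\} \times E^n$ is the
injective linear map which writes $y$ in the free positions and zero elsewhere.
This map preserves monic vectors, so $\phi(\cU_2), \dots, \phi(\cU_s)$ are linear
copies of $\cU$ inside $\cV$. If one of them has no red element, then the
induction hypothesis applies to it.

Otherwise, for each $i \ge 2$ choose $y_i \in \cU_i$ with $\phi(y_i)$ red, and
let $y_1 \in \cU_1$ satisfy $\sum_i c_iy_i = 0$. The vectors
\[
v_i = \begin{cases} a + \phi(y_i) & \text{if } i \in I,\\
\phi(y_i) & \text{if } i \notin I \end{cases}
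\]
are all red, and $\sum_i c_iv_i = 0$ because $\sum_{i \in I}c_i = 0$. Finally,
$v_2, \dots, v_s$ are linearly independent because
$a, \phi(y_2), \dots, \phi(y_s)$ are.
\end{proof}

We make no further use of Rado's condition. Fix $r \in \N$ and a set
$\cV \subset \Q^m$ as in the lemma.

\section{A pseudorandom Rado theorem for a family of weights}
\label{transference section}

Put $C = |c_1| + \dots + |c_s|$. Throughout the rest of the paper, $Y$ is a large
integer and $X$ is a prime with
\begin{equation}\label{XY}
CY < X \le 2CY.
\end{equation}

\begin{definition}[$T$ counting operator]
For $f_1, \dots, f_s : \F_X \to \C$, let
\[
T(f_1, \dots, f_s) = X^{1-s}
\sum_{\substack{n_1, \dots, n_s \in \F_X\\ c_1n_1 + \dots + c_sn_s = 0}}
f_1(n_1) \cdots f_s(n_s).
\]
\end{definition}

By orthogonality this equals $\sum_{\theta} \prod_i \hat f_i(c_i\theta)$, so
H\"older's inequality gives
\begin{equation}\label{holder}
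|T(f_1, \dots, f_s)| \le \norm{\hat f_1}_s \cdots \norm{\hat f_s}_s.
\end{equation}
In the next statement, $f_{v,j}$ will eventually encode the part of colour $j$
which lies in a congruence class attached to $v$.

\begin{proposition}[Pseudorandom Rado]\label{transference}
For any $K \ge 1$ and $1 \le p < s$ there exist $c^*, \tau > 0$ such that the
following holds for all large $Y$. Let $\lambda$ and $f_{v,j}$
$(v \in \cV,\ j \in [r])$ be non-negative functions on $\F_X$, with
$\lambda \ge 1$ on $[Y]$. Suppose that for all $v$ and $j$ we have
\[
\norm{\hat f_{v,j}}_p \le K \qquad \text{and} \qquad
\norm{\hat f_{v,1} + \dots + \hat f_{v,r} - \hat\lambda}_\infty \le \tau.
\]
Then there exist $j \in [r]$ and a generic solution $(v_1, \dots, v_s) \in \cV^s$
with
\[
T(f_{v_1,j}, \dots, f_{v_s,j}) \ge c^*.
\]
\end{proposition}

\begin{proof}
Implied constants may depend on $K$. We shall choose $\delta \in (0, 1/(4C)]$,
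and then choose $\tau$ in terms of $\delta$.

\smallskip\noindent\textbf{Smoothing.}
Let $\Gamma \subset \Theta$ consist of $1/X$ and of all $\theta$ such that
$|\hat f_{v,j}(\theta)| \ge \delta$ for some $v$ and $j$. Then
$|\Gamma| \le 1 + r|\cV|(K/\delta)^p$. By the pigeonhole principle, the Bohr set
\[
B = \{h \in \F_X : \norm{\theta h} < \delta \text{ for all } \theta \in \Gamma\}
\]
has size at least $\lceil 1/\delta \rceil^{-|\Gamma|}X \gg_\delta X$. Put
\[
g_{v,j}(n) = \E_{h \in B} f_{v,j}(n-h), \qquad
\beta(\theta) = \E_{h \in B}\, e(\theta h),
\]
so that $\hat g_{v,j} = \beta \hat f_{v,j}$. We have $|\beta| \le 1$ everywhere and
$\beta = 1 + O(\delta)$ on $\Gamma$. Hence
$\norm{\hat f_{v,j} - \hat g_{v,j}}_\infty \ll \delta$ and
$\norm{\hat f_{v,j} - \hat g_{v,j}}_p \le 2K$, which together give
$\norm{\hat f_{v,j} - \hat g_{v,j}}_s \ll \delta^{1-p/s}$. Moreover
$\norm{\hat g_{v,j}}_s \le \norm{\hat f_{v,j}}_s \le K$. Changing one argument of
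$T$ at a time and using \eqref{holder}, we obtain
\begin{equation}\label{comparison}
T(f_{v_1,j}, \dots, f_{v_s,j}) = T(g_{v_1,j}, \dots, g_{v_s,j})
+ O(\delta^{1-p/s}).
\end{equation}

\smallskip\noindent\textbf{Some colour is large at almost every point.}
The set $B$ is symmetric, and lies in $(-Y/2, Y/2)$ modulo $X$ because
$1/X \in \Gamma$. Thus $\E_{h \in B}\lambda(n-h) \ge 1/2$ for every $n \in [Y]$.
Parseval's identity gives
\[
\E_{n \in \F_X}\Bigl|\sum_j g_{v,j}(n) - \E_{h \in B}\lambda(n-h)\Bigr|^2
\le \tau^2 \sum_\theta |\beta(\theta)|^2 = \frac{\tau^2X}{|B|} \ll_\delta \tau^2.
\]
Consequently the set $E_v = \{n \in [Y] : \sum_j g_{v,j}(n) < 1/4\}$ has
$O_\delta(\tau^2X)$ elements.

\smallskip\noindent\textbf{Averaging.}
Choose $t \in \F_X^m$ uniformly at random. As $X$ is a large prime, we may reduce
$\cV$ modulo $X$, and linearly independent subsets remain independent. So each
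$v \cdot t$ is uniform on $\F_X$, and for every generic solution we have
\begin{equation}\label{generic average}
\E_t \prod_{i=1}^s g_{v_i,j}(v_i \cdot t) = T(g_{v_1,j}, \dots, g_{v_s,j}).
\end{equation}

Since the vectors are monic, the open set
\[
\Omega = \{y \in (0,1)^m : 0 < v \cdot y < 1 \text{ for all } v \in \cV\}
\]
contains $(z, z^2, \dots, z^m)$ for small $z > 0$. If $D$ is a common denominator
for $\cV$, then $Y\Omega$ therefore contains $\gg Y^m$ points of $D\Z^m$, and these
are distinct modulo $X$. It follows that, with probability at least some
$\sigma = \sigma(\cV, C) > 0$, we have $v \cdot t \in [Y]$ for all $v \in \cV$. If
$\tau$ is small enough in terms of $\delta$, then with probability at least
$\sigma/2$ we have $v \cdot t \in [Y] \setminus E_v$ for all $v \in \cV$.

For such a $t$, give each $v \in \cV$ a colour $j$ with
$g_{v,j}(v \cdot t) \ge 1/(4r)$. By Lemma \ref{ramsey}, the product in
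\eqref{generic average} is at least $(4r)^{-s}$ for some $j$ and some generic
solution. There are at most $r|\cV|^s$ choices for these, so one choice satisfies
\[
T(g_{v_1,j}, \dots, g_{v_s,j}) \ge \frac{\sigma}{2r|\cV|^s(4r)^s} =: 2c^*.
\]
The number $c^*$ does not depend on $\delta$, and we choose $\delta$ so that the
error in \eqref{comparison} is at most $c^*$.
\end{proof}

\section{The $W$-trick in several congruence classes}\label{W section}

Assume the hypotheses of Theorem \ref{supersat}. Write $S = S(N;N^\eta)$, and let
$\rho > 0$ be the limiting density of $S$ in $[N]$ (see \eqref{dickman}). The
solutions to \eqref{moment} with $x_i = y_i$ show that $u + \Delta \ge k$. We may
therefore fix $p$ with
\begin{equation}\label{p}
2k \le 2u + 2^k\Delta < p < s.
\end{equation}

Let $w$ be a large integer, and put
\[
M = w!, \qquad W = M^{k(m+1)}, \qquad
b_v = v \cdot (M^k, M^{2k}, \dots, M^{mk}) \quad (v \in \cV).
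\]
We take $w$ so large that $M$ is divisible by $k^3$ and by all denominators
occurring in $\cV$. If the leading $1$ of $v$ is in position $i$ then, as
$k \ge 2$,
\begin{equation}\label{shape}
b_v \in M^{ki}(1 + M\Z).
\end{equation}
Distinct vectors $v$ give distinct polynomials in $M^k$, each of degree at most
$m$. For large $w$ the integers $b_v$ are thus distinct and lie in $(-W/2, W/2)$.
In particular, they are pairwise incongruent modulo $W$.

\begin{lemma}[Local equidistribution]\label{local}
Let $v \in \cV$ and $\ell \le w$, and let $x$ be uniformly distributed in
$\Z_\ell$. Then the event $x^k \in b_v + W\Z_\ell$ has positive probability.
Conditional on this event, $(x^k - b_v)/W$ is uniformly distributed in $\Z_\ell$.
\end{lemma}

\begin{proof}
Since $|M|_\ell < |k|_\ell^2$, Hensel's lemma shows that every element of
$1 + M\Z_\ell$ is the $k$th power of a unit. By \eqref{shape}, the number $b_v$ is
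a $k$th power in $\Z_\ell$, so the event is a non-empty open set. Also
$b_v + W\Z_\ell = b_vU$, where $U = 1 + (W/b_v)\Z_\ell$ is a subgroup of
$1 + M\Z_\ell$. The distribution of $x^k$ is invariant under multiplication by
$k$th powers of units, and hence by $U$. The conditional distribution of $x^k/b_v$
is therefore the Haar measure of $U$, which is its normalised additive measure.
\end{proof}

Let $\kappa_v$ be the proportion of residues $x$ modulo $W$ with
$x^k \equiv b_v \pmod W$. This is positive, by Lemma \ref{local} and the Chinese
remainder theorem. Let $N$ be a large multiple of $W$, put $Y = N^k/W$, and choose
a prime $X$ satisfying \eqref{XY}. For $A \subset [N]$ and $n \in \Z$, define
\begin{equation}\label{nu}
\nu_{v,A}(n) = \begin{cases}
X/(\kappa_vN) & \text{if } b_v + Wn = x^k \text{ for some } x \in A,\\
0 & \text{otherwise.}\end{cases}
\end{equation}
This is supported on $\{0, \dots, Y\}$, and we view it as a function on $\F_X$. We
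compare it with
\[
\lambda(n) = \frac{X}{kY}\Bigl(\frac nY\Bigr)^{1/k-1} \qquad (n \in [Y]),
\]
extended by zero. Since $X/Y > C \ge s > k$, we have $\lambda \ge 1$ on $[Y]$.

The next two lemmas are proved in Appendices \ref{decay appendix} and
\ref{restriction appendix}. In both, $v \in \cV$ is arbitrary and $N$ is
sufficiently large in terms of $w$.

\begin{lemma}[Fourier decay]\label{decay}
We have $\norm{\rho^{-1}\hat\nu_{v,S} - \hat\lambda}_\infty \ll w^{-1/k}$.
\end{lemma}

\begin{lemma}[Restriction estimate]\label{restriction}
For every $A \subset S$ we have $\norm{\hat\nu_{v,A}}_p \ll 1$.
\end{lemma}

\section{Deducing supersaturation and partition regularity}
\label{deduction section}

\begin{proof}[Proof of Theorem \ref{supersat}]
By Lemma \ref{restriction} there is $K \ge 1$, independent of $w$, such that
$\norm{\rho^{-1}\hat\nu_{v,A}}_p \le K$ whenever $A \subset S$ and $N$ is large.
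Let $c^*$ and $\tau$ be given by Proposition \ref{transference}, and fix $w$ so
large that the bound in Lemma \ref{decay} is at most $\tau$. Rounding $N$ down, we
may assume that $W \mid N$.

Given a partition $[N] = A_1 \cup \dots \cup A_r$, put
$f_{v,j} = \rho^{-1}\nu_{v, A_j \cap S}$. Then
$\sum_j f_{v,j} = \rho^{-1}\nu_{v,S}$, so Proposition \ref{transference} supplies
a colour $j$ and a generic solution with $T(f_{v_1,j}, \dots, f_{v_s,j}) \ge c^*$.
As $f_{v,j} \ll_w X/N$, the sum defining $T$ has $\gg_w N^s/X \gg N^{s-k}$ non-zero
terms.

Each such term comes from integers $0 \le n_i \le Y$ with
$\sum_i c_in_i \equiv 0 \pmod X$, and \eqref{XY} turns this congruence into an
equality. Moreover $b_{v_i} + Wn_i = x_i^k$ for some $x_i \in A_j$. Since $b_v$ is
a linear function of $v$, we have
\[
\sum_{i=1}^s c_ix_i^k = \sum_{i=1}^s c_ib_{v_i} + W\sum_{i=1}^s c_in_i = 0.
\]
Different terms give different solutions. The $v_i$ are distinct, so the $x_i^k$
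are pairwise incongruent modulo $W$, and the $x_i$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If \eqref{eqn} is partition regular, then so is $\sum_i c_ix_i = 0$, as one sees
by giving $x$ the colour of $x^k$. Rado's condition is therefore necessary.

For sufficiency, combine Theorem \ref{supersat} with Theorem \ref{mean values}.
Part (i) of the latter allows $s_0(k) = 2^k+1$ for every $k$, and in particular
$s_0(2) = 5$. Part (ii) allows $s_0(3) = 8$, because $6 + 8 \times 0.249 < 8$.
Part (iii) gives \eqref{s0}.
\end{proof}

\begin{remark}
For $k \ge 5$, Br\"udern and Wooley \cite{BW} have shown that $(\eta,u,0)$ is
admissible for small $\eta$ as soon as
$2u \ge \lceil k(\log k + 4.20032)\rceil$; see \cite[Lemma 2.6]{RY} for this
formulation. Their estimate allows one to replace \eqref{s0} by
$\lceil k(\log k + 4.20032)\rceil + 2$.
\end{remark}

\appendix

\section{Mean values and other quoted estimates}\label{quoted appendix}

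\begin{theorem}[Mean values]\label{mean values}
The following triples are admissible.
\begin{enumerate}[\upshape(i)]
\item For $k \ge 2$, the triple $(1, 2^{k-1}, \eps)$, for any $\eps > 0$.
\item For $k = 3$, the triple $(\eta, 3, 0.249)$, for some $\eta > 0$.
\item For large $k$, the triple $(\eta, u, 0)$, for some $\eta > 0$ and some $u$
with $2u = k(\log k + \log\log k + 2 + O(\log\log k/\log k))$.
\end{enumerate}
\end{theorem}

Part (i) is Hua's lemma \cite[Lemma 2.5]{Vaughan}. Part (ii) is due to Wooley
\cite[Theorem 1.2]{Wooley}, who obtains $\Delta = 0.24871567$ and requires only
four of the six variables to be smooth. Part (iii), which rests on Wooley's work
on Waring's problem, is contained in \cite[Theorem 2.3]{DS}.

For $A \subset [N]$ put
\[
F_A(\gamma) = \frac1N\sum_{x \in A} e(\gamma x^k), \qquad
G(a/q) = \E_{x \in [q]}\, e(ax^k/q), \qquad
J(z) = \int_0^1 e(zy^k)\,\mathrm{d}y,
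\]
and write $F = F_{[N]}$.

\begin{lemma}[Classical Weyl sums]\label{weyl}
Let $a \in \Z$, $q \in \N$ and $\beta, \gamma, z \in \R$.
\begin{enumerate}[\upshape(i)]
\item $F(a/q+\beta) = G(a/q)J(N^k\beta)
+ O\bigl(N^{-1}q^{1/2+\eps}(1+N^k|\beta|)^{1/2}\bigr)$.
\item $J(z) \ll (1+|z|)^{-1/k}$, and $G(a/q) \ll q^{-1/k}$ if $(a,q) = 1$.
\item If $q' + N^k\norm{q'\gamma} > N$ for all $q' \in \N$, then
$F(\gamma) \ll N^{\eps - 2^{1-k}}$.
\end{enumerate}
\end{lemma}

For (i) and (ii) see \cite[Theorems 4.1, 4.2 and 7.3]{Vaughan}. Coprimality is not
needed in (i), since $G(a/q)$ depends only on the value of the fraction. For (iii),
Dirichlet's theorem gives a reduced fraction $a'/q'$ with $q' \le 2N^{k-1}$ and
$|q'\gamma - a'| \le N^{1-k}/2$. The hypothesis forces $q' > N/2$, and Weyl's
inequality \cite[Lemma 2.4]{Vaughan} applies.

Taking $q$ to minimise $q + N^k\norm{q\gamma}$, we deduce the following for any
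sequence of pairs $(N,\gamma)$ with $N \to \infty$:
\begin{equation}\label{qualitative}
\text{if } N^k\norm{q\gamma} \to \infty \text{ for each fixed } q \in \N,
\text{ then } F(\gamma) \to 0.
\end{equation}

Finally, Dickman's theorem (see \cite{Granville}) states that $|S(N;N^\eta)|/N$
converges to a limit $\rho$, which is a positive continuous function of $\eta > 0$.
Since $N^\eta = Z^{\eta+o(1)}$ when $N/\log N \le Z \le N$, it follows that
\begin{equation}\label{dickman}
|S \cap [Z]| = \rho Z + o(N) \qquad \text{uniformly for } 1 \le Z \le N.
\end{equation}

\section{A result on smooth numbers}\label{smooth appendix}

\begin{lemma}[Uniformity of the smooths]\label{smooth}
We have $\sup_{\gamma \in \R}|F_S(\gamma) - \rho F(\gamma)| = o(1)$.
\end{lemma}

\begin{proof}
Consider a sequence of pairs $(N,\gamma)$ with $N \to \infty$. It suffices to find
a subsequence along which $F_S(\gamma) - \rho F(\gamma) \to 0$.

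Suppose first that $\gamma = a/q + O(N^{-k})$ along a subsequence, with $q$ fixed.
Let $\mathcal D$ be the set of $d \in [N]$ having no prime factor $\ell \le N^\eta$.
Then $|\mathcal D| = o(N)$, and for large $N$ its elements are coprime to $q$. By
inclusion--exclusion, for $Z \le N$ we have
\[
\#\{x \in S \cap [Z] : x \equiv h \bmod q\}
= \sum_{d \in \mathcal D}\mu(d)\Bigl(\frac{Z}{qd} + O(1)\Bigr).
\]
Up to $o(N)$ this is independent of $h$, so by \eqref{dickman} it equals
$\rho Z/q + o(N)$. On each class modulo $q$ in $[N]$, the function $e(\gamma x^k)$
has total variation $O(1)$. Partial summation completes this case.

Otherwise $N^k\norm{q\gamma} \to \infty$ for each fixed $q$. Then $F(\gamma) \to 0$
by \eqref{qualitative}, and we must show that $F_S(\gamma) \to 0$. Fix a finite set
$\cP$ of primes, put $\Lambda = \sum_{\ell \in \cP}1/\ell$, and let $\omega(x)$ count
the members of $\cP$ dividing $x$. Expanding the square gives
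$\E_{x \in [N]}(\omega(x) - \Lambda)^2 \le \Lambda + o(1)$. So for large $N$,
\[
\Lambda F_S(\gamma) + O(\Lambda^{1/2})
= \frac1N\sum_{x \in S}\omega(x)e(\gamma x^k)
= \frac1N\sum_{y \in S}\ \sum_{\substack{\ell \in \cP\\ \ell \le N/y}}
e(\gamma\ell^ky^k).
\]
By Cauchy--Schwarz, the squared modulus of the last expression is at most
\[
\frac1N\sum_{\ell,\ell' \in \cP}\ \sum_{y \le N/\max(\ell,\ell')}
e\bigl(\gamma(\ell^k - \ell'^k)y^k\bigr) \le \Lambda + o(1),
\]
where we have applied \eqref{qualitative} to the terms with $\ell \ne \ell'$. Thus
$\limsup|F_S(\gamma)| \ll \Lambda^{-1/2}$, and $\Lambda$ may be taken arbitrarily
large.
\end{proof}

\section{Pointwise estimates for the majorant}\label{decay appendix}

We return to the setting of \S\ref{W section}. Fix $v \in \cV$, and write $b = b_v$,
$\kappa = \kappa_v$ and $\nu = \nu_{v,[N]}$. Represent $\theta \in \Theta$ by a real
number with $|\theta| \le 1/2$. Detecting the condition $x^k \equiv b \pmod W$ with
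additive characters, we find that
\begin{equation}\label{shifts}
\hat\nu_{v,A}(\theta) = \frac1{\kappa W}\sum_{j=1}^W e(-b\gamma_j)F_A(\gamma_j),
\qquad \text{where } \gamma_j = \frac{\theta+j}{W}.
\end{equation}
Let $G_b(a/q)$ be the average of $e(an/q)$, where $n = (x^k-b)/W$ and $x$ runs over
the residues modulo $qW$ with $x^k \equiv b \pmod W$.

\begin{lemma}[Complete sums]\label{complete}
If $(a,q) = 1$ then $G_b(a/q) \ll q^{-1/k}$. If in addition $1 < q \le w$, then
$G_b(a/q) = 0$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, the residues of $n$ modulo the prime powers
exactly dividing $q$ are independent. Those belonging to primes $\ell \le w$ are
uniform, by Lemma \ref{local}. Hence $G_b(a/q) = 0$ unless $(q,W) = 1$. In that case
$x$ is uniform modulo $q$, and $n \equiv \overline W(x^k - b) \pmod q$, where
$\overline W$ is the inverse of $W$. So
$|G_b(a/q)| = |G(a\overline W/q)| \ll q^{-1/k}$.
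\end{proof}

Define the \emph{height} of $\theta$ to be
\[
H(\theta) = \min_{q \in \N}\,(q + Y\norm{q\theta}).
\]

\begin{lemma}[Asymptotic for the majorant]\label{pointwise}
Choose $q \in \N$ and $a \in \Z$ with $H(\theta) = q + Y|q\theta - a|$, and put
$\beta = \theta - a/q$. Then $(a,q) = 1$ and
\[
\hat\nu(\theta) = G_b(a/q)J(Y\beta) + O_w(N^{\eps - 2^{1-k}}).
\]
The main term is $O(H(\theta)^{-1/k})$.
\end{lemma}

\begin{proof}
Coprimality follows from minimality. The bound for the main term then follows from
Lemmas \ref{complete} and \ref{weyl}(ii).

Suppose that $H(\theta) > N$. For all $q'$ and $j$ we have
\[
q' + N^k\norm{q'\gamma_j} \ge q' + Y\norm{q'\theta} > N,
\]
so $\hat\nu(\theta) \ll_w N^{\eps - 2^{1-k}}$ by \eqref{shifts} and Lemma
\ref{weyl}(iii). The main term obeys the same bound, as $1/k \ge 2^{1-k}$.

If $H(\theta) \le N$, apply Lemma \ref{weyl}(i) to
$\gamma_j = (a+jq)/(qW) + \beta/W$ and substitute into \eqref{shifts}. The sum over
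$j$ restores the condition $x^k \equiv b \pmod W$ in the complete sum, leaving
\[
\hat\nu(\theta) = e(-b\beta/W)G_b(a/q)J(Y\beta) + O_w(N^{\eps-1/2}).
\]
Since $|\beta| \le N/Y$, the first factor is $1 + O_w(1/N)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{decay}]
By \eqref{shifts} and Lemma \ref{smooth}, we have
$\rho^{-1}\hat\nu_{v,S} = \hat\nu + o(1)$. It remains to compare $\hat\nu(\theta)$
with
\[
\hat\lambda(\theta) = \frac1{kY}\sum_{n \in [Y]}(n/Y)^{1/k-1}e(\theta n).
\]
Let $q$ and $a$ be as in Lemma \ref{pointwise}.

If $Y|\theta| \le w$, then $q \le H(\theta) \le w+1$. For large $N$ this forces
$a = 0$, and hence $q = 1$. Thus $\hat\nu(\theta) = J(Y\theta) + o(1)$. The same
holds for $\hat\lambda(\theta)$, which is a Riemann sum for
$J(Y\theta) = k^{-1}\int_0^1 y^{1/k-1}e(Y\theta y)\,\mathrm{d}y$.

Now let $Y|\theta| > w$. Bounding the terms with $n \le 1/|\theta|$ trivially, and
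the rest by partial summation, gives
$\hat\lambda(\theta) \ll (Y|\theta|)^{-1/k} \le w^{-1/k}$. If $q = 1$ then
$J(Y\beta) \ll w^{-1/k}$, and if $q > 1$ then $G_b(a/q) \ll w^{-1/k}$ by Lemma
\ref{complete}. In either case $\hat\nu(\theta) \ll w^{-1/k}$ for large $N$.
\end{proof}

\section{The restriction estimate}\label{restriction appendix}

The following is a version of an argument of Bourgain \cite[\S4]{Bourgain}.

\begin{lemma}[Differences of small height]\label{pairs}
Let $Q \ge 1$, and let $\Gamma \subset \Theta$ have $R \ge 1$ elements. The number of
pairs $(\theta,\theta') \in \Gamma^2$ with $H(\theta-\theta') \le Q$ is
\[
O\bigl((QR)^{1+\eps} + Q^2R^2/X\bigr).
\]
\end{lemma}

\begin{proof}
Put $L = \lceil Y/(4Q) \rceil$ and $\Phi(n) = \sum_{\theta \in \Gamma}e(\theta n)$.
Then $|\Phi| \le R$ and $\E_{n \in [X]}|\Phi(n)|^2 = R$. If $H(\alpha) \le Q$, then
$\norm{q\alpha} \le Q/Y$ for some $q \le Q$, and so
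$|\sum_{h \in [L]}e(hq\alpha)| \ge L/2$. The number of pairs is therefore at most
\begin{align*}
\frac4{L^2}\sum_{q \le Q}\ \sum_{\theta,\theta' \in \Gamma}
\Bigl|\sum_{h \in [L]}e(hq(\theta-\theta'))\Bigr|^2
&= \frac4{L^2}\sum_{q \le Q}\ \sum_{h,h' \in [L]}|\Phi(q(h-h'))|^2\\
&\ll \frac{Q^2R^2}{X} + Q\,\E_{n \in [X]}\,d_Q(n)|\Phi(n)|^2,
\end{align*}
where $d_Q(n)$ counts the divisors of $n$ not exceeding $Q$.

Fix an integer $j \ge 1/\eps$. According as $d_Q(n)^j \le QR$ or not, we have
\[
d_Q(n)|\Phi(n)|^2 \le (QR)^\eps|\Phi(n)|^2 \qquad \text{or} \qquad
d_Q(n)|\Phi(n)|^2 \le \frac RQ\,d_Q(n)^{j+1}.
\]
The first bound has average $(QR)^\eps R$. The second has average $O(R)$, since the
standard estimate for the divisor function $d$ gives
\[
\E_{n \in [X]}\,d_Q(n)^{j+1}
\le \sum_{q_0, \dots, q_j \le Q}\frac1{\operatorname{lcm}(q_0, \dots, q_j)}
\le \sum_{n \le Q^{j+1}}\frac{d(n)^{j+1}}{n} \ll_j Q. \qedhere
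\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{restriction}]
By \eqref{p}, we can fix $\eps \in (0, 2^{-k})$ so small that
\[
p_1 := 2k\,\frac{1+\eps}{1-\eps} < p \qquad \text{and} \qquad
(2^{-k}-\eps)(p-2u) > \Delta.
\]
Put $\delta_0 = N^{\eps - 2^{-k}}$ and $f = \nu_{v,A}$. Then $0 \le f \le \nu$, so
for large $N$ Lemma \ref{pointwise} gives $|\hat f| \le \hat\nu(0) \le 2$.

\smallskip\noindent\textbf{Small values.}
The function $f$ is supported on $\{0, \dots, Y\}$, and $uY < X$. By orthogonality,
$\norm{\hat f}_{2u}^{2u}$ is therefore $X(\kappa N)^{-2u}$ times the number of
solutions to \eqref{moment} in $A$. As $A \subset S$, admissibility gives
$\norm{\hat f}_{2u}^{2u} \ll_w N^\Delta$. Hence
\[
\sum_{\theta\,:\,|\hat f(\theta)| < \delta_0}|\hat f(\theta)|^p
\ll_w \delta_0^{p-2u}N^\Delta = o(1).
\]

\smallskip\noindent\textbf{Large values.}
Let $\delta_0 \le \delta \le 2$, and suppose that
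$\Gamma = \{\theta : |\hat f(\theta)| \ge \delta\}$ has $R \ge 1$ elements. Choose
unimodular $z_\theta$ with $z_\theta\hat f(\theta) = |\hat f(\theta)|$. By
Cauchy--Schwarz,
\[
\delta^2R^2
\le \Bigl(\E_n\,\nu(n)\Bigl|\sum_{\theta \in \Gamma}z_\theta e(\theta n)\Bigr|\Bigr)^2
\le 2\sum_{\theta,\theta' \in \Gamma}|\hat\nu(\theta-\theta')|.
\]
Lemma \ref{pointwise} shows that
$\hat\nu(\alpha) = O(H(\alpha)^{-1/k}) + o(\delta_0^2)$. Let $Q_0$ be a large constant
multiple of $\delta^{-2k}$. The terms $o(\delta_0^2)$, and the pairs with
$H(\theta-\theta') > Q_0$, can then be absorbed into the left-hand side. Sorting the
other pairs dyadically by height and applying Lemma \ref{pairs}, we obtain
\begin{align*}
\delta^2R^2
&\ll \sum_{\substack{Q = 1, 2, 4, \dots\\ Q \le 2Q_0}}
Q^{-1/k}\bigl((QR)^{1+\eps} + Q^2R^2/X\bigr)\\
&\ll \delta^2\bigl((Q_0R)^{1+\eps} + Q_0^2R^2/X\bigr).
\end{align*}
Since $k \ge 2$, we have $Q_0^2 \ll \delta_0^{-4k} \le N^{k-4k\eps} = o(X)$. For large
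$N$ the last term can thus be absorbed too, and we conclude that
$R \ll \delta^{-p_1}$. Summing over $\delta = \delta_0, 2\delta_0, 4\delta_0, \dots$
with $\delta \le 2$ gives
\[
\sum_{\theta\,:\,|\hat f(\theta)| \ge \delta_0}|\hat f(\theta)|^p
\ll \sum_\delta \delta^{p-p_1} \ll 1.
\]
The parameter $w$ has affected only how large $N$ must be, so the implied constant is
independent of $w$, as required.
\end{proof}

\end{document}
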